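# On the least work of switching a strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle is connected to, or disconnected from, a bath of harmonic oscillators in a time τ. Aurell (2017) found that the work of this switching can be very large, although it makes a finite contribution to Jarzynski's equality. Here the classical Ohmic switching problem is solved exactly, for any mass, duration and anharmonic trap, with both the coupling and the potential as controls. Disconnecting a friction η̄ dissipates at least η̄⟨Q²⟩/τ. Connecting it dissipates at least −T ln⟨exp(−η̄Q²/Tτ)⟩. Both values are attained, and the optimum of the whole generating function of the work is also found in closed form. The finite part of Jarzynski's equality is obtained for every switching time, which corrects a sign in the earlier formula. For a quantum system I derive a non-perturbative lower bound that holds for arbitrary control. It shows that the 1/τ cost of disconnecting an Ohmic bath persists for every ħ.

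## I. Introduction

Let a particle move in a potential $V(Q,t)$ and be tied to $N$ oscillators of unit mass, with frequencies $\omega_b$, momenta $p_b$ and scaled coordinates $x_b=\omega_bq_b$:

$$H=H_S+\tfrac12\sum_b\left[p_b^2+(x_b-k_bX)^2\right],\qquad H_S=\frac{P^2}{2M}+V(Q,t),\qquad X=g(t)Q. \tag{1}$$

This is the Zwanzig–Caldeira–Leggett model [2,3], counter-term included, with a variable coupling $g$. For an Ohmic bath the friction coefficient is $\eta=g^2$.

At $t=0$ system and bath are in joint equilibrium at temperature $T=1/\beta$. The functions $g$ and $V$ then follow a prescribed protocol until $t=\tau$. The work $W$ is the change of $H$. The dissipated work is $W_d=W-\Delta F$, and its generating function is

$$G(\lambda)=\left\langle e^{-\lambda\beta W_d}\right\rangle . \tag{2}$$

Jarzynski's equality [4] says that $G(1)=1$.

Aurell [1] derived the work and heat functionals of this model; see also [5]. He showed that a fast change of $g$ produces terms in the work that diverge as the inverse switching time, and that these terms cancel in Jarzynski's equality. His analysis is asymptotic. It leaves open whether the large work is a necessity or the result of a poor protocol.

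Later studies have treated sudden switching [6,7], slow switching [8,9], and particular models at finite speed, where the protocols are evaluated or optimized numerically [10,11]. I know of no exact optimum at finite speed for the model (1), and of no finite-time lower bound that covers all protocols. This paper has three aims.

The first is to find that optimum in the classical Ohmic model. Write $\langle\cdot\rangle_i$ and $\langle\cdot\rangle_f$ for Gibbs averages in the initial and final potentials $V_i$ and $V_f$. For disconnection, $\eta:\bar\eta\to0$, with $V_i$ given,

$$\min\langle W_d\rangle=\frac{\bar\eta\langle Q^2\rangle_i}{\tau},\qquad \max G(\lambda)=\left\langle e^{-\lambda\beta\bar\eta Q^2/\tau}\right\rangle_i^{1-\lambda}. \tag{3}$$

For connection, $\eta:0\to\bar\eta$, with $V_f$ given,

$$\min\langle W_d\rangle=-T\ln\left\langle e^{-\beta\bar\eta Q^2/\tau}\right\rangle_f,\qquad \max G(\lambda)=\left\langle e^{-(1-\lambda)\beta\bar\eta Q^2/\tau}\right\rangle_f^{\lambda}. \tag{4}$$

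Here $0\le\lambda\le1$. For other real λ the maxima become minima, provided the averages are finite. The optimization is over $g$ and $V$, including the potential at the disconnected end. The mean in (3) is attained with $V_f=V_i$.

The second aim is an exact form of the cancellation found in [1]. With $W_J=\int\partial_tV\,dt$, every protocol obeys

$$\left\langle e^{-\beta(W_J-W_{fr})}\right\rangle=e^{-\beta\Delta F},\qquad W_{fr}=\int_0^\tau\frac{\dot\eta\,QP}{2M}\,dt . \tag{5}$$

The third aim is a lower bound for disconnecting an arbitrary quantum system from a bath that may have memory, Eq. (27) below.

Section II recalls the dynamics. Section III introduces the path weights on which the classical arguments rest, and Section IV derives (5). Sections V and VI prove that (3) and (4) are bounds and that they are attained. Section VII draws two consequences, Section VIII treats the quantum problem, and Section IX compares with earlier work. Two appendices contain supporting calculations.

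## II. Recall of the time-dependent Ohmic bath

Solving for the oscillators gives the force conjugate to $X$, which I write as the derivative of an impulse $A$:

$$\dot A\equiv\sum_bk_b(x_b-k_bX)=\zeta(t)-\int_0^tK(t-s)\dot X(s)\,ds,\qquad K(t)=\sum_bk_b^2\cos\omega_bt . \tag{6}$$

In the initial Gibbs state the variables $x_b-k_bX$ and $p_b$ are independent of $z=(Q,P)$. The noise ζ is therefore Gaussian, independent of $z_0$, and has covariance $TK(t-s)$. The system has the density $\pi_i\propto e^{-\beta H_S(0)}$ whatever $g(0)$ is, and $\Delta F$ is the free energy change of $H_S$ alone. The Gibbs density in the final potential will be called $\pi_f$.

The Ohmic limit is $K(t)=2\delta(t)$. With Ξ a Brownian motion of variance $2Tt$, the equations of motion are

$$dQ=\frac PM\,dt,\qquad dP=-V'\,dt+g\,dA, \tag{7}$$

$$dA=d\Xi-\dot X\,dt,\qquad \dot X=\frac{gP}{M}+\dot gQ . \tag{8}$$

The force $-g\dot X$ is the sum of the friction $-\eta P/M$ and the harmonic force $-\frac12\dot\eta Q$ of [1]. The work functional of [1] becomes

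$$W=W_J-\int\dot gQ\,dA=\Delta H_S-\int\dot X\circ dA , \tag{9}$$

where ∘ denotes the Stratonovich product. The second form follows from $dH_S=\partial_tV\,dt+(gP/M)\circ dA$. Equations (7)–(9) define the classical problem.

The following protocols are admitted.

- The coupling $g$ is continuous and piecewise $C^2$. It need not be monotone or stay below $\sqrt{\bar\eta}$.
- The potential is smooth in $Q$ and piecewise smooth in $t$. It may have finitely many jumps in time, also at the two ends, and these count in $W_J$.
- For some constant $c$, the function $\mathcal V=V+c(1+Q^2)$ satisfies $\mathcal V\ge1+Q^2$ and $|\partial_tV|\le c\mathcal V$, and changes by a bounded factor at each jump.
- The densities $\pi_i$ and $\pi_f$ are normalizable. Statements about mean work also assume $\langle\mathcal V\rangle_i<\infty$.

The constant $c$ may depend on the protocol, and no result depends on it.

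The system may have further coordinates that interact with $Q$ through $V$ but do not touch the bath. They are then included in $z$, $H_S$ and $\mathcal V$, and the arguments are unchanged.

## III. Forward and backward path weights

Let $\mathbb L$ be the measure on paths for which (7) holds, $A$ itself is a Brownian motion of variance $2Tt$, and $z_0$ is independent of $A$ and distributed by Lebesgue measure. This reference process has noise but no friction. For each realization of $A$ its flow preserves phase-space volume. Under $\mathbb L$ the final point $z_\tau$ is therefore also Lebesgue distributed and independent of $A$.

For a function $a(z,t)$ that is linear in $z$, with bounded piecewise continuous coefficients, define

$$\mathcal F[a]=\exp\left(\frac\beta2\int a\,dA-\frac\beta4\int a^2dt\right),\qquad \mathcal B[a]=\exp\left(\frac\beta2\int a\,\overleftarrow{d}A-\frac\beta4\int a^2dt\right). \tag{10}$$

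The first stochastic integral is Itô's. The second is the backward Itô integral, evaluated at the right end of each time step. Their average is the Stratonovich integral. They coincide when $a$ has finite variation, which is the case for $a=b(t)Q$ with $b$ piecewise $C^1$.

Appendix A shows that for every $f\ge0$

$$\int d\mathbb L\,f(z_0)\,\mathcal F[a]=\int f\,dz=\int d\mathbb L\,f(z_\tau)\,\mathcal B[a]. \tag{11}$$

By Girsanov's theorem and (8), the physical process has the density $\pi_i(z_0)\mathcal F[-\dot X]$ with respect to $\mathbb L$. From (10), $\mathcal B[\dot X]/\mathcal F[-\dot X]=\exp(\beta\int\dot X\circ dA)$. Equation (9) then gives

$$e^{-\beta W_d}=\frac{\pi_f(z_\tau)\,\mathcal B[\dot X]}{\pi_i(z_0)\,\mathcal F[-\dot X]} . \tag{12}$$

This is Crooks' relation [12] for time-dependent coupling.

## IV. The finite part of Jarzynski's equality

Take $w=b(t)Q$ with $b$ piecewise $C^1$, and define

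$$W_w=W+\int(2w\dot X+w^2)\,dt-\int w\,d\Xi . \tag{13}$$

By (8) and (10), $\mathcal B[\dot X+2w]/\mathcal B[\dot X]=e^{-\beta(W_w-W)}$. Multiply (12) by this factor and by $f(z_\tau)$, and average over the physical process. Equation (11) gives

$$\left\langle e^{-\beta(W_w-\Delta F)}f(z_\tau)\right\rangle=\langle f\rangle_f . \tag{14}$$

There is thus one Jarzynski equality for each $w$, and $w=0$ gives the usual one.

Now choose $w=-\dot gQ$. Inserting (8) and (9) in (13), the noise integrals cancel, and so do the terms $\dot g^2Q^2$. What remains is

$$W_w=W_J-\int g\dot g\,\frac{QP}{M}\,dt=W_J-W_{fr},$$

which proves (5). The divergent terms have disappeared without any limit being taken.

In the notation of [1], $W_{fr}$ is $\int F_{fric}\circ dQ_B$. For fast switching it tends to a finite random variable, called $\Delta V_{frict}$ there, which does not vanish identically. The reduced equality in Section VI of the arXiv version of [1] has $W_J+\Delta V_{frict}$ in the exponent, whereas (5) has $W_J-\Delta V_{frict}$ in this limit.

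The two signs cannot both be right. For a static potential $W_J=\Delta F=0$, and (5) says $\langle e^{\beta W_{fr}}\rangle=1$. Hence

$$\left\langle e^{-\beta W_{fr}}\right\rangle=1+\left\langle2\cosh\beta W_{fr}-2\right\rangle\ge1+\beta^2\left\langle W_{fr}^2\right\rangle ,$$

and by Fatou's lemma this stays away from one as the switching becomes fast.

The sign has a simple origin. The factor $\exp(\beta\int\dot gQ\,d\Xi)$ in $e^{-\beta W}$ does cancel the divergent term, as observed in [1]. It also gives $\dot\Xi$ the mean $2\dot gQ$, which turns the force $-\frac12\dot\eta Q$ into $+\frac12\dot\eta Q$. The noise therefore cannot be averaged with the momentum transfer held fixed.

## V. Bounds that hold for every protocol

Choose a time $t_*$ outside $[0,\tau]$, or at an end of that interval where $g$ vanishes, and set

$$h=\frac{X}{t_*-t},\qquad \psi_t=\frac{X^2}{t_*-t},\qquad\text{so that}\qquad \frac{d\psi}{dt}=2h\dot X+h^2 . \tag{15}$$

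If $t_*$ is an end point, $g/(t_*-t)$ is still piecewise $C^1$, and ψ tends to zero at that end.

**Mean work.** Use (14) with $w=h$ and $f=e^{\beta\psi_\tau}$:

$$\left\langle e^{-\beta\left(W_d-\psi_0-\int h\,d\Xi\right)}\right\rangle=\left\langle e^{\beta\psi_\tau}\right\rangle_f . \tag{16}$$

The noise integral has zero mean, because $\langle Q_t^2\rangle$ is bounded (Appendix A). Jensen's inequality gives

$$\langle W_d\rangle\ge\langle\psi_0\rangle_i-T\ln\left\langle e^{\beta\psi_\tau}\right\rangle_f . \tag{17}$$

**Generating function.** By (12),

$$G(\lambda)=\int d\mathbb L\,\left(\pi_i\mathcal F[-\dot X]\right)^{1-\lambda}\left(\pi_f\mathcal B[\dot X]\right)^{\lambda}.$$

Shift the two drifts to

$$a_F=-\dot X-2\lambda h,\qquad a_B=\dot X+2(1-\lambda)h . \tag{18}$$

In the product $\mathcal F^{1-\lambda}\mathcal B^\lambda$ the new stochastic integrals have the coefficients $-\beta\lambda(1-\lambda)$ and $+\beta\lambda(1-\lambda)$. They cancel, because $h$ has finite variation. The quadratic terms change by

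$$(1-\lambda)a_F^2+\lambda a_B^2-\dot X^2=4\lambda(1-\lambda)(2h\dot X+h^2),$$

which by (15) is a total derivative. Sharing the resulting boundary terms between the two factors gives the exact identity

$$G(\lambda)=\int d\mathbb L\;\mu_F^{1-\lambda}\mu_B^{\lambda},\qquad \mu_F=\pi_i\,e^{-\lambda\beta\psi_0}\,\mathcal F[a_F],\qquad \mu_B=\pi_f\,e^{(1-\lambda)\beta\psi_\tau}\,\mathcal B[a_B]. \tag{19}$$

By (11), the total masses of $\mu_F$ and $\mu_B$ are equilibrium averages. Suppose that both are finite. Apply Jensen's inequality to $(\mu_B/\mu_F)^\lambda$ under the normalized weight $\mu_F$:

$$G(\lambda)\le\left\langle e^{-\lambda\beta\psi_0}\right\rangle_i^{1-\lambda}\left\langle e^{(1-\lambda)\beta\psi_\tau}\right\rangle_f^{\lambda},\qquad 0\le\lambda\le1 . \tag{20}$$

For other λ the power is convex and the inequality is reversed. Equality holds if $\mu_B/\mu_F$ is constant. At $\lambda=0$ this ratio is the exponential in (16), so the same condition gives equality in (17).

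For disconnection take $t_*=\tau$. Then $\psi_0=\bar\eta Q_0^2/\tau$ and $\psi_\tau=0$. For connection take $t_*=0$. Then $\psi_0=0$ and $\psi_\tau=-\bar\eta Q_\tau^2/\tau$. Equations (17) and (20) now show that no protocol does better than (3) and (4).

The process of [1], which begins and ends disconnected, is also covered. For $0<t_1\le t_2<\tau$, let $w=-X/t$ before $t_1$, $w=X/(\tau-t)$ after $t_2$, and $w=0$ in between. Equation (14) with $f=1$ and Jensen's inequality give

$$\langle W_d\rangle\ge\frac{\eta(t_1)\langle Q_{t_1}^2\rangle}{t_1}+\frac{\eta(t_2)\langle Q_{t_2}^2\rangle}{\tau-t_2}. \tag{21}$$

This replaces the two divergent boundary terms of [1] by an inequality that holds at all speeds.

## VI. Protocols that attain the bounds

Let $g$ be proportional to $t_*-t$, so that $h=-\dot gQ$. The drifts (18) become

$$a_F=-\frac{gP}{M}+u,\qquad a_B=\frac{gP}{M}+u,\qquad u=-(1-2\lambda)\dot gQ .$$

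Since $u$ has finite variation, (10) gives

$$\frac{\mathcal B[a_B]}{\mathcal F[a_F]}=\exp\left(\beta\int\frac{gP}{M}\circ(dA-u\,dt)\right). \tag{22}$$

Take a time-independent potential $U(Q)$ and choose

$$V_i=U-\lambda\psi_0,\qquad V(t)=U-\tfrac12(1-2\lambda)g\dot gQ^2\quad(0<t<\tau),\qquad V_f=U+(1-\lambda)\psi_\tau . \tag{23}$$

Equation (7) then reads $dP=-U'dt+g(dA-u\,dt)$. The exponent in (22) is therefore β times the change of $H_U=P^2/2M+U$.

With the end potentials (23), the prefactors of $\mathcal F$ and $\mathcal B$ in (19) are proportional to $e^{-\beta H_U(z_0)}$ and $e^{-\beta H_U(z_\tau)}$. Hence $\mu_B/\mu_F$ is constant and the bounds are attained. This completes the proof of (3) and (4).

Explicitly, the optimal disconnection is

$$\eta(t)=\bar\eta\left(1-\frac t\tau\right)^2,\qquad V(t)=V_i+\frac{\bar\eta Q^2}{\tau}\left[\frac12\left(1-\frac t\tau\right)+\lambda\frac t\tau\right],\qquad 0<t\le\tau . \tag{24}$$

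The optimal connection is its time reverse, with $V_i$ replaced by $V_f$ and λ by $1-\lambda$. In both cases $\lambda=0$ minimizes the mean. Only a harmonic spring has to be added, and it depends on neither the mass nor the shape of the trap.

For $\lambda=0$ the spring in (24) cancels the force $-\frac12\dot\eta Q$, so the particle remains in equilibrium throughout. Path by path, the work is

$$W=\frac{\bar\eta Q_0^2}{\tau}+\frac{\sqrt{\bar\eta}}{\tau}\int Q\,d\Xi ,$$

as can be checked directly from (9).

The same cancellation works for any $g$. With $V_i=V_f=U$ and $V(t)=U-\frac14\dot\eta Q^2$ in between, the state is stationary and $\langle QP\rangle=0$. Since $W_J=W_{fr}$ for this protocol, (9) gives $\langle W_d\rangle=\langle Q^2\rangle\int\dot g^2dt$. Two linear ramps of $g$ therefore attain (21).

The two directions of switching differ sharply. In a harmonic trap of stiffness $k$, the least mean dissipation is

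$$\frac{T\bar\eta}{k\tau}\quad\text{for disconnection},\qquad \frac T2\ln\left(1+\frac{2\bar\eta}{k\tau}\right)\quad\text{for connection}.$$

A particle about to be connected can be held near $Q=0$, where the coupling has little effect. A particle about to be disconnected is already spread out.

## VII. Sampling cost and a finite cut-off

The cancellation in Jarzynski's equality has a price in sampling. Repeat a connection $\mathcal N\ge8$ times, and let $\hat Z$ be the sample mean of $e^{-\beta W_d}$.

For $0<\lambda<1$ the power λ is subadditive, so $\langle\hat Z^\lambda\rangle\le\mathcal N^{1-\lambda}G(\lambda)$. Take $\lambda=1-1/\ln\mathcal N\ge\frac12$. Markov's inequality and (4) give

$$\mathrm{Prob}\left(\hat Z\ge e^{-1}\right)\le e^2\left\langle\exp\left(-\frac{\beta\bar\eta Q^2}{\tau\ln\mathcal N}\right)\right\rangle_f^{1/2}. \tag{25}$$

The event on the left contains all samples that estimate $\Delta F$ to within $T$. For fixed $V_f$, the right side vanishes as $\tau\ln\mathcal N\to0$. Every protocol thus needs a number of runs exponential in $1/\tau$, even the one whose mean dissipation is only logarithmic. This statement concerns the full work $W$, and not the functional in (5).

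The bound on disconnection is also stable against a cut-off in the bath. Introduce a reaction coordinate $Q_a$ of mass $m$ [13], with the potential $\frac12\Omega(Q_a-gQ)^2$, and give it a constant Ohmic friction equal to one. The particle then sees a kernel with Fourier transform

$$\hat K(\omega)=\frac{2\Omega^2}{(\Omega-m\omega^2)^2+\omega^2},$$

which tends to the Drude form as $m\to0$.

Apply (17) with $Q_a$ as the coordinate that touches the bath, and with $t_*=\tau+s$. Initially $\langle Q_a^2\rangle=\bar\eta\langle Q^2\rangle_i+T/\Omega$. Under $\pi_f$, $Q_a$ is a centred Gaussian of variance $T/\Omega$. For every $m>0$ and $s>2/\Omega$,

$$\langle W_d\rangle\ge\frac{\bar\eta\langle Q^2\rangle_i+T/\Omega}{\tau+s}+\frac T2\ln\left(1-\frac{2}{\Omega s}\right). \tag{26}$$

With $s=\sqrt{\tau/\Omega}$, the lower bound in (3) is recovered as $\Omega\to\infty$, uniformly over protocols.

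## VIII. The quantum problem

In this section $H_S(t)$ is any quantum Hamiltonian and $X(t)$ any self-adjoint system operator with $X(\tau)=0$. The system may include ancillas. The initial state is the Gibbs state of (1). The mean work is the change of $\langle H\rangle$, and $\Delta F$ refers to system and bath together.

Let the bath have any continuous spectral function $\hat K(\omega)>0$. The Ohmic case is $\hat K=2$. Discretize it by

$$\omega_b=b\,\omega_1,\qquad k_b^2=\hat K(\omega_b)\,\omega_1/\pi,\qquad b=1,\dots,N .$$

The continuum limit is $\omega_1\to0$, $\omega_N\to\infty$. The only assumption on the dynamics is that $\langle X^2(t)\rangle$ stays bounded on $[0,\tau]$ in this limit. For a bounded coupling operator, as in the spin-boson model, this is automatic.

Choose a Lipschitz function $0\le\phi(t)\le1$ that equals one on $[0,\tau]$ and vanishes outside an interval of length ℓ. Its transform $\hat\phi=\int\phi\,e^{i\omega t}dt$ should satisfy $\hat\phi=O(\omega^{-2})$ and $|\hat\phi|^2/\hat K=O(\omega^{-3})$. Such functions exist whenever $1/\hat K$ grows at most polynomially. With $\varepsilon(\omega)=\frac12\hbar\omega\coth\frac12\beta\hbar\omega$, put

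$$\frac1{2\kappa}=\frac1\pi\int_0^\infty\frac{|\hat\phi|^2}{\hat K}\,d\omega,\qquad \sigma^2=\frac1\pi\int_0^\infty\frac{|\hat\phi|^2}{\hat K}\,\varepsilon(\omega)\,d\omega .$$

The system enters only through its initial equilibrium correlations at the Matsubara frequencies $\nu_n=2\pi nT/\hbar$:

$$C_n=\frac1{\beta\hbar}\int_0^{\beta\hbar}e^{i\nu_ns}\left\langle e^{sH/\hbar}Xe^{-sH/\hbar}X\right\rangle_ids,\qquad R=\liminf\sum_{n\in\mathbb Z}C_ne^{-|\nu_n|\ell}.$$

The $C_n$ are non-negative and sum to $\langle X^2\rangle_i$. The result is that, in the continuum limit, every protocol obeys

$$\liminf\,\langle W_d\rangle\ge\kappa\left[R-\sigma^2\ln\left(1+\frac{R}{\sigma^2}\right)\right]. \tag{27}$$

The proof constructs a bath observable that carries a trace of the initial coupling and that the protocol cannot alter in time τ.

**The observable.** Let $y_b=k_b\hat\phi(\omega_b)/\hat K(\omega_b)$. In the Heisenberg picture define

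$$Y_t=\mathrm{Re}\sum_b\bar y_be^{i\omega_bt}\left(x_b(t)+ip_b(t)\right),\qquad \phi_N(t)=\mathrm{Re}\sum_bk_b\bar y_be^{i\omega_bt},$$

where Re denotes the Hermitian part. The oscillators obey

$$\frac{d}{dt}(x_b+ip_b)=-i\omega_b(x_b+ip_b)+i\omega_bk_bX .$$

Therefore $\dot Y_t=\dot\phi_N(t)X(t)$, whatever the system does.

The function $\phi_N$ is the Fourier partial sum of φ, continued with period $2\pi/\omega_1$, without its constant term. That term is $O(\omega_1)$, and the omitted tail is uniformly $O(1/\omega_N)$. Since $\dot\phi=0$ on $[0,\tau]$, Parseval's identity gives $\int_0^\tau\dot\phi_N^2\,dt=O(1/\omega_N)$. By Minkowski's inequality,

$$\left\langle(Y_\tau-Y_0)^2\right\rangle^{1/2}\le\int_0^\tau|\dot\phi_N|\,\langle X^2(t)\rangle^{1/2}dt\longrightarrow0 . \tag{28}$$

Also, as Riemann sums,

$$\kappa_N\equiv\Big(2\sum_b|y_b|^2\Big)^{-1}\to\kappa,\qquad \sigma_N^2\equiv\sum_b|y_b|^2\varepsilon(\omega_b)\to\sigma^2 .$$

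The second quantity is the variance of $Y$ in the free thermal bath.

**Its initial second moment.** Appendix B shows that

$$\langle Y_0^2\rangle=\sigma_N^2+\sum_nC_n\,\chi_n^+\chi_n^-,\qquad \chi_n^\pm=\phi_N(0)-|\nu_n|\int_0^\infty e^{-|\nu_n|t}\phi_N(\pm t)\,dt , \tag{29}$$

with $\chi_0^\pm=\phi_N(0)$.

In the continuum limit $\phi_N$ may be replaced by φ in $\chi_n^\pm$, uniformly in $n$. The periodic copies of φ recede to infinity, and they are exponentially damped because $|\nu_n|\ge\nu_1>0$.

Let φ vanish outside $[-\ell_-,\ell_+]$, with $\ell_-+\ell_+=\ell$. For $n\ne0$ the limit is

$$|\nu_n|\int_0^\infty e^{-|\nu_n|t}\left[1-\phi(\pm t)\right]dt\ \ge\ e^{-|\nu_n|\ell_\pm},$$

and for $n=0$ it is one. Since $\sum_n C_n$ is bounded, (28) and (29) give

$$\liminf\,\langle Y_\tau^2\rangle\ge\sigma^2+R . \tag{30}$$

**The cost of the excess.** The evolution is unitary and the final Gibbs state is a product $\gamma_S\otimes\gamma_B$. With $D$ the relative entropy,

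$$\langle W_d\rangle=TD\left(\rho(\tau)\,\|\,\gamma_S\otimes\gamma_B\right)\ge TD\left(\rho_B(\tau)\,\|\,\gamma_B\right).$$

Appendix B shows that for $0\le\theta<1$

$$TD\left(\rho_B(\tau)\,\|\,\gamma_B\right)\ge\kappa_N\left[\theta\langle Y_\tau^2\rangle+\sigma_N^2\ln(1-\theta)\right]. \tag{31}$$

Inserting (30) and choosing $\theta=R/(R+\sigma^2)$ proves (27).

**The Ohmic case.** Take for φ a trapezoid with ramps of duration $q\tau$, where $q>0$, so that $\ell=(1+2q)\tau$. Then $\kappa=1/\int\phi^2dt\ge1/\ell$. Moreover,

$$\varepsilon(\omega)\le T+\tfrac12\hbar\omega,\qquad |\hat\phi|\le\min\left(\ell,\ \frac2\omega,\ \frac{4}{q\tau\omega^2}\right).$$

Integrating over the three frequency ranges gives $\sigma^2\le\sigma_*^2$, with $\sigma_*^2$ as below. The bracket in (27) is non-negative and decreases with $\sigma^2$, so

$$\liminf\,\langle W_d\rangle\ge\frac{R-\sigma_*^2\ln(1+R/\sigma_*^2)}{(1+2q)\,\tau},\qquad \sigma_*^2=\frac{T\ell}{2}+\frac\hbar\pi\left[1+\ln\left(2+\frac1q\right)\right]. \tag{32}$$

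For a particle with $X(0)=\sqrt{\bar\eta}\,Q$, the spectral representation of $C_n$ and the $f$-sum rule give $C_n\le\bar\eta T/(M\nu_n^2)$ for $n\ne0$. Hence $R$ tends to $R_0=\liminf\bar\eta\langle Q^2\rangle_i$ as $\tau\to0$.

The numerator in (32) then has a strictly positive limit. Thus no control of the system removes the $1/\tau$ divergence, for any ħ. For $R_0\gg\hbar$, the choice $q=\hbar/R_0$ shows that the coefficient of $1/\tau$ is at least

$$R_0-O\left(\hbar\ln^2(R_0/\hbar)\right),$$

in agreement with (3).

As a bound for all quantum systems, (32) has the best possible leading term. If $Q$ commutes with a constant $H_S$, then $R=R_0$, $\Delta F=0$, and

$$\langle W_d\rangle=\tfrac12\langle Q^2\rangle\sum_bk_b^2\left|\int_0^\tau\dot g\,e^{i\omega_bt}dt\right|^2\longrightarrow\langle Q^2\rangle\int_0^\tau\dot g^2dt .$$

A linear ramp therefore costs $R_0/\tau$. This matches (32) to leading order when $R_0\gg\hbar+T\tau$.

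## IX. Discussion

Exact finite-time optima are mostly known at constant friction. They include harmonic traps with and without inertia [14], and the optimal-transport solution of overdamped dynamics [15,16]. With inertia the transport bound survives, but it is generally tight only when the time scales of position and momentum separate [17].

The bounds (17) and (21) on the mean work are relatives of that transport bound, written in the variable $X=\sqrt\eta\,Q$. They are attained at finite mass because a change of $g$ transports $X$ while the distribution of the particle stays at rest. The compensating spring is in the spirit of escorted dynamics and shortcuts to isothermality [18], and jumps at the ends are familiar from [14].

The optimum of $G(\lambda)$ goes beyond mean values. That $G$ measures a Rényi divergence is known [19]. So are families of fluctuation relations with modified backward drifts [20], of which (14) is an instance, and bounds on generating functions obtained by shifting a drift [21]. The simultaneous forward and backward shift in (18) draws on the Lyons–Zheng decomposition and on Davies' method for heat kernels [22]. What is added here is the identity (19) and its saturation by (23). The general link between dissipation and sample size is due to [23]; Eq. (25) makes it independent of the protocol for fast connection.

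The quantum bound needs neither weak coupling nor slow driving. If the Ohmic bath is pictured as a string attached to the system [24], then $Y$ measures the string at points that no signal can reach in time τ.

The results have three limitations.

1. If both end potentials are prescribed, (3) and (4) remain valid as bounds. I have shown that they are attained only for the pairs in (23), which include disconnection with $V_f=V_i$ at $\lambda=0$.
2. The quantum result is a bound and not an exact optimum. For slow switching (32) falls off at least as fast as $\tau^{-2}$, and it does not reproduce the classical $1/\tau$ law.
3. The quantum proof needs $\hat K>0$ at all frequencies, so it does not cover a strictly band-limited bath.

## Appendix A: Normalization of the path weights

Consider (7) with $dA=a\,dt+d\Xi$, where $a$ is as in Section III, and let $E=P^2/2M+\mathcal V$. By Itô's formula the drift of $E$ is

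$$\partial_tV+\frac{2cQP}{M}+\frac{gaP}{M}+\frac{Tg^2}{M}\le c'E$$

for some constant $c'$. Across a jump of $V$, $E$ grows by a bounded factor.

Stop the process when $E$ first reaches a level $r$. Gronwall's inequality bounds the mean of the stopped $E$ by $c''E_0$, with $c''$ independent of $r$. The probability of reaching $r$ is therefore at most $c''E_0/r$. There is no explosion, and $\langle Q_t^2\rangle$ is bounded if $\langle E_0\rangle$ is finite.

Girsanov's theorem applies to the stopped process. Given $z_0$, the reference average of $\mathcal F[a]$ over paths that stay below $r$ equals the probability that the process with drift $a$ stays below $r$. This tends to one as $r\to\infty$, which proves the first equality in (11).

For fixed $A$, put $I(t)=\int_0^tg\,dA$ and $\tilde P=P-I$. Equations (7) are then Hamilton's equations for $(\tilde P+I)^2/2M+V$, so Liouville's theorem holds. The substitution $t\to\tau-t$, $P\to-P$ gives equations of the same form for the reversed protocol, which is again admissible. The flow thus exists in both directions for almost all data, and $(z_0,A)\mapsto(z_\tau,A)$ preserves the product of Lebesgue and Wiener measure.

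The same substitution turns $\mathcal B$ into a forward weight started from $z_\tau$. This proves the second equality in (11).

## Appendix B: Two Gaussian calculations for the quantum bath

**Derivation of (29).** Write $y_b=y_b'+iy_b''$. Then

$$Y_0=\sum_b(y_b'x_b+y_b''p_b),\qquad \phi_N(t)=\sum_bk_b(y_b'\cos\omega_bt+y_b''\sin\omega_bt).$$

In the imaginary-time representation of the Gibbs state, the oscillators are Gaussian and are driven linearly by $X(s)=\sum_nX_ne^{-i\nu_ns}$ [25]. For given $X(s)$ they have the free covariance. Their means have the Fourier components

$$x_{b,n}=\frac{k_b\omega_b^2}{\omega_b^2+\nu_n^2}X_n,\qquad p_{b,n}=\frac{\nu_n}{\omega_b}x_{b,n}.$$

The conditional mean of $Y_0$ is therefore $\sum_n\chi(\nu_n)X_n$, where

$$\chi(\nu)=\sum_bk_b\,\frac{y_b'\omega_b^2+y_b''\omega_b\nu}{\omega_b^2+\nu^2}.$$

Invariance under translations of imaginary time gives $\langle X_nX_{n'}\rangle=C_n\delta_{n,-n'}$. Hence

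$$\langle Y_0^2\rangle=\sigma_N^2+\sum_nC_n\,\chi(\nu_n)\chi(-\nu_n).$$

Taking the Laplace transform of $\phi_N$ term by term shows that $\chi(\mp|\nu_n|)=\chi_n^\pm$, which is (29).

**Derivation of (31).** The observable measured by $Y_\tau$ is linear in the bath variables, with coefficients of modulus $|y_b|$. A phase rotation of each oscillator leaves the free bath Hamiltonian $H_B$ unchanged and brings it to the form $Y=\sum_b|y_b|\omega_bq_b$.

Let $F_\theta$ be the free energy of $H_B-\theta\kappa_NY^2$. The Gibbs variational principle gives

$$TD(\rho_B\|\gamma_B)\ge\theta\kappa_N\langle Y^2\rangle+F_\theta-F_0 .$$

The added term changes the matrix of squared frequencies by a matrix of rank one, and leaves it positive for $\theta<1$. The product formula for $\sinh$ and the determinant formula for a rank-one perturbation give

$$F_\theta-F_0=\frac T2\sum_{n\in\mathbb Z}\ln(1-\theta r_n),\qquad r_n=2\kappa_N\sum_b\frac{|y_b|^2\omega_b^2}{\omega_b^2+\nu_n^2}\in(0,1].$$

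By concavity, $\ln(1-\theta r_n)\ge r_n\ln(1-\theta)$. Since $T\sum_n\omega^2/(\omega^2+\nu_n^2)=\varepsilon(\omega)$, one has $\frac T2\sum_nr_n=\kappa_N\sigma_N^2$. Equation (31) follows.
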